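\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\LL}{\mathsf{LL}}
\DeclareMathOperator{\sing}{\mathsf{Sing}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Binomial equivalence classes]{Binomial equivalence classes of finite words: exact growth and non-indexed languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-binomial equivalence identifies words in which all scattered subwords of length at most $k$ occur equally often. Lejeune, Rigo and Rosenfeld proved that, for $k\ge2$ and $m\ge3$ letters, the lexicographically least representatives of the classes and the words alone in their class form two non context-free languages. They left the binary case open. We obtain a dichotomy for all $m$ and $k$. The two languages are regular if $m=1$, $k=1$ or $m=k=2$. In every other case they are not even indexed, and neither they nor any other set of representatives is a Boolean combination of multiple context-free languages. We also show that the number of classes of words of length $n$ is $c\,n^E+O(n^{E-1/k})$, where $E+1$ is the total length of the Lyndon words of length at most $k$ and $c>0$ is a volume. This proves a conjecture of Nilforoushan and Parvaresh in a sharper form. For $m=3$ and $k=2$, we compute $c$, which is transcendental.
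\end{abstract}

\maketitle

\noindent\textbf{68R15, 68Q45, 05A16, 20F18}

\section{Introduction}

We work over the ordered alphabet $\Sigma=\{1<\cdots<m\}$ and compare words of equal length lexicographically. We write $\binom{w}{x}$ for the number of occurrences of $x$ as a scattered subword of $w$, and $|w|_a=\binom{w}{a}$ when $a$ is a letter. The following relation is due to Rigo and Salimov \cite{RS}.

\begin{Definition}
For $k\ge1$, we write $u\sim_k v$, and call $u$ and $v$ {\em $k$-binomially equivalent}, when $\binom ux=\binom vx$ whenever $|x|\le k$.
\end{Definition}

A {\em cross-section} is a language meeting every class exactly once. Selecting the least word of each class gives the cross-section $\LL(\sim_k,\Sigma)$. A word alone in its class is a {\em singleton}. The language $\sing(\sim_k,\Sigma)$ of singletons is contained in every cross-section. Both languages are clearly regular when $m=1$ or $k=1$, and they are also regular when $m=k=2$ \cite[Section~2]{LRR}. Our starting point is the main result of Lejeune, Rigo and Rosenfeld.

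\begin{Theorem}[\cite{LRR}]\label{thm:LRR}
If $m\ge3$ and $k\ge2$, then neither $\sing(\sim_k,\Sigma)$ nor any cross-section of $\sim_k$ is context-free.
\end{Theorem}

Their proof shows that the singletons are not contained in any set $w_1^*\cdots w_\ell^*$, whereas a context-free language of polynomial growth is always bounded in this sense. They ask what happens for $m=2$ and $k\ge3$. Recently, Angal et al.\ \cite{Angal} proved, among other results, that a binary word is a $\sim_3$-singleton when the positions of one letter form an arithmetic progression. These words form an unbounded language. So plain non context-freeness over two letters follows by combining the two papers, although we have not seen this recorded.

Unboundedness is not an obstruction for larger classes of languages. For instance, $\{(1^a2)^b: a,b\ge1\}$ is unbounded, has polynomial growth and is indexed. By other methods, we prove in Theorem~\ref{thm:main} that, for all $m,k\ge2$ with $(m,k)\ne(2,2)$, the languages $\LL(\sim_k,\Sigma)$ and $\sing(\sim_k,\Sigma)$ are {\em not indexed}. Moreover, no language of polynomial growth containing the singletons is a {\em Boolean combination of multiple context-free languages}. Each of these statements strengthens Theorem~\ref{thm:LRR} for the two languages and answers the binary question.

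Our second topic is the number $N(n)=\#(\Sigma^n/\!\sim_k)$, which for $n\ge k$ is also known as the number of $k$-decks. Put
$$E=-1+\sum_{\ell\text{ Lyndon},\ |\ell|\le k}|\ell| .$$
It is shown in \cite{LRR} that $N(n)\in\Theta(n^{m^2-1})$ for $k=2$. Chrisnata et al.\ \cite{Chr} obtained the lower bound $\Omega(n^k)$ over two letters. Nilforoushan and Parvaresh \cite{NP} proved that $N(n)\in O(n^E)$ in general and that $N(n)\in\Theta(n^9)$ for $(m,k)=(2,3)$. They conjectured that $N(n)\in\Theta(n^E)$ for all $m$ and $k$. Theorem~\ref{thm:growth} confirms this, with an asymptotic formula and an error term.

The plan is the following. In Section~\ref{sec:nil}, we place the classes in the free nil-$k$ group and show that a large ball of this group can be translated into the set of positive words. Section~\ref{sec:growth} derives the asymptotics of $N(n)$. Section~\ref{sec:lang} builds three families of singletons and proves the results about languages.

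\section{$k$-binomial equivalence and the free nil-$k$ group}\label{sec:nil}

Consider real formal series in noncommuting variables $X_1,\ldots,X_m$. For a word $x=a_1\cdots a_j$, let $X_x=X_{a_1}\cdots X_{a_j}$, and let $g[x]$ be the coefficient of $X_x$ in a series $g$. The homogeneous component of degree $j$ is denoted by $g_j$, and the {\em order} of $g$ is the least $j$ with $g_j\neq0$. For $w=a_1\cdots a_n$, set
$$\eta(w)=e^{X_{a_1}}\cdots e^{X_{a_n}}.$$
We have $(1+X_{a_1})\cdots(1+X_{a_n})=\sum_x\binom wx X_x$, and the substitution $X_a\mapsto e^{X_a}-1$ preserves the order. Hence
\begin{equation}\label{eq:magnus}
u\sim_k v\iff \eta(u)-\eta(v)\text{ has order greater than }k.
\end{equation}
In particular, $\sim_k$ is a cancellative congruence. It follows that $N(n)$ is nondecreasing and that $\LL(\sim_k,\Sigma)$ and $\sing(\sim_k,\Sigma)$ are {\em factorial}, i.e., closed under taking factors.

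Until the end of Section~\ref{sec:growth}, we discard all terms of degree greater than $k$, so that $N(n)=\#\eta(\Sigma^n)$. Implied constants depend only on $m$ and $k$. Let $\Lie_j$ be the additive group generated by the {\em brackets} $[\cdots[X_{a_1},X_{a_2}],\ldots,X_{a_j}]$, where $[Y,Z]=YZ-ZY$. Let $G$ be the group of exponentials of real linear combinations of brackets. The subgroup $\Gamma$ generated by the $e^{X_a}$ is the free nil-$k$ group. Let $\Gamma_j$ consist of the $\gamma\in\Gamma$ such that $\gamma-1$ has order at least $j$. We use two classical facts, due to Magnus and Witt and to Chen, Fox and Lyndon; see \cite[Chapters~5 and~6]{Reu}. For $1\le j\le k$:
\begin{enumerate}[(F1)]
\item the components $\gamma_j$, for $\gamma\in\Gamma_j$, are exactly the elements of $\Lie_j$;
\item reading the coefficients of the Lyndon words of length $j$ is an isomorphism from $\Lie_j$ onto the group of all integer vectors indexed by these words.
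\end{enumerate}

Let $|g_j|$ be the sum of the absolute values of the coefficients of $g_j$. For $g\in G$, put $\|g\|=\max_{1\le j\le k}|g_j|^{1/j}$. Expanding a product gives $\|gh\|\le\|g\|+\|h\|$. The inverse of $g$ is obtained by reversing the monomials and changing each $X_a$ into $-X_a$, so $\|g^{-1}\|=\|g\|$. Finally, $\|\eta(w)\|=|w|$.

The next lemma is a variation on the semigroup identities of Mal'cev and of Neumann and Taylor \cite{NT}.

\begin{Lemma}\label{lem:bracket}
Let $B$ be a bracket of degree $j\le k$ and $n_1,\ldots,n_j$ be positive integers. There are words $u,v$ of length $O(\max_i n_i)$ such that
$$\eta(u)-\eta(v)=n_1\cdots n_j\,B+(\text{terms of degree}>j).$$
\end{Lemma}

\begin{proof}
For $B=X_a$, take $u=a^{n_1}$ and $v=\varepsilon$. Assume that $D=\eta(u)-\eta(v)$ has order at least $j$, and let $V=\eta(v)$. For any word $x$,
$$\eta(uxv)-\eta(vxu)=D\,\eta(x)V-V\eta(x)\,D=[D_j,\eta(x)_1+V_1]+(\text{degree}>j+1).$$
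Set $u'=ua^nv\,vu$ and $v'=va^nu\,uv$. Using the identity with $x=a^n$ and with $x=\varepsilon$, we find that $\eta(u')-\eta(v')$ starts with
$$[D_j,nX_a+V_1]-[D_j,V_1]=n[D_j,X_a].$$
Since $|u'|=|v'|=2|uv|+n$, the lemma follows by induction on $j$.
\end{proof}

\begin{Proposition}\label{prop:fill}
There is an integer $C$ such that, for each integer $r\ge1$, some word $z_r$ of length $Cr$ satisfies $\eta(z_r)\gamma\in\eta(\Sigma^*)$ for all $\gamma\in\Gamma$ with $\|\gamma\|\le r$.
\end{Proposition}

\begin{proof}
Letters may be added on the left of $z_r$, so a word of length $O(r)$ suffices. We prove the statement with $\Gamma_j$ in place of $\Gamma$, by downward induction on $j$. It is trivial for $\Gamma_{k+1}=\{1\}$.

Let $j\le k$. Express a fixed basis of $\Lie_j$ in terms of brackets. We see that there is $I\ge0$, with $2^I=O(r^j)$, such that every $P\in\Lie_j$ with $|P|\le r^j$ can be written $\sum_Bt_BB$ with integers $|t_B|<2^I$. Here $B$ runs through the brackets of degree $j$. For $0\le i\le I$, write $2^i$ as a product of $j$ powers of $2$ not exceeding $2^{\lceil i/j\rceil}$. Lemma~\ref{lem:bracket} gives words $u_{B,i},v_{B,i}$ of length $O(2^{i/j})$ such that $\eta(u_{B,i})-\eta(v_{B,i})$ starts with $2^iB$.

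Concatenate, in a fixed order, one of the two words for each pair $(B,i)$. The result has length $O(\sum_{i\le I}2^{i/j})=O(r)$. Replacing $v_{B,i}$ by $u_{B,i}$ adds $2^iB$ to the component of degree $j$ of its image and preserves the lower components. Let $y$ be the concatenation in which $u_{B,i}$ is chosen exactly when $i=I$.

Now let $\gamma\in\Gamma_j$ with $\|\gamma\|\le r$. By (F1), we can write $\gamma_j=\sum_Bt_BB$ as above. The binary digits of the numbers $2^I+t_B$ define a concatenation $y'$ such that $\eta(y')$ and $\eta(y)\gamma$ agree up to degree $j$. Thus $\gamma'=\eta(y)\gamma\,\eta(y')^{-1}$ lies in $\Gamma_{j+1}$, and $\|\gamma'\|=O(r)$. By induction, there is a word $z$ of length $O(r)$, independent of $\gamma$, such that $\eta(z)\gamma'=\eta(w)$ for some word $w$. Then $\eta(zy)\gamma=\eta(wy')$.
\end{proof}

\section{Growth order}\label{sec:growth}

We compare $\eta(\Sigma^n)$ with a continuous limit shape. For balls in nilpotent groups, this point of view goes back to Pansu \cite{Pansu}, and error terms are studied in \cite{BL}.

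If $g=e^Y\in G$, then $g_j-Y_j$ is a polynomial in $Y_1,\ldots,Y_{j-1}$. So, by (F2), the numbers $g[\ell]$, for Lyndon words $\ell$ of length at most $k$, are global coordinates on $G$. Let $G^t$ be the set of $g\in G$ with $\sum_{a\in\Sigma}g[a]=t$. We equip it with the Lebesgue measure $\vol$ in the coordinates $g[\ell]$, $\ell\ne m$. Multiplying on either side by a fixed element of $G^s$ adds to $g[\ell]$ a polynomial in the coordinates of shorter words. It is therefore a volume-preserving map from $G^t$ to $G^{s+t}$. The automorphism $D_s:X_a\mapsto sX_a$, for $s>0$, maps $G^t$ to $G^{st}$ and multiplies volumes by $s^E$.

Let $F\subseteq G^0$ be defined by $0\le g[\ell]<1$ for all $\ell\neq m$. It is bounded and has volume $1$. Left multiplication by $\gamma\in\Gamma_j$ preserves the components of degree less than $j$ and adds $\gamma_j$ to the next one. Using (F1) and (F2) for $j=1,\ldots,k$ in turn, we get, for $n\in\Z$, a partition
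\begin{equation}\label{eq:tiling}
G^n=\bigsqcup_{\gamma\in\Gamma\cap G^n}\gamma F.
\end{equation}

\begin{Definition}
For $t>0$, let $S_t\subseteq G^t$ be the closure of the set of products $e^{t_1X_{a_1}}\cdots e^{t_rX_{a_r}}$, where $r\ge1$, $a_i\in\Sigma$, $t_i\ge0$ and $\sum_it_i=t$. We set $c_{m,k}=\vol(S_1)$.
\end{Definition}

We have $\|g\|=t$ on $S_t$, so $S_t$ is compact. Moreover, $S_t=D_tS_1$, $S_sS_t=S_{s+t}$ and $\eta(\Sigma^n)\subseteq S_n$.

\begin{Lemma}\label{lem:approx}
For every $x\in S_n$, there is $w\in\Sigma^n$ with $|x_j-\eta(w)_j|=O(n^{j-1})$ for $1\le j\le k$.
\end{Lemma}

\begin{proof}
Write $x$ as a product of $n$ elements of $S_1$, and let $p_1,\ldots,p_n$ be their components of degree $1$. Each $p_i$ is a convex combination of the $X_a$. We choose $w=a_1\cdots a_n$ greedily. The coefficients of $p_1+\cdots+p_i-X_{a_1}-\cdots-X_{a_{i-1}}$ add up to $1$, and we take for $a_i$ a letter with a positive coefficient. Then the coefficients of $\sum_{l\le i}(p_l-X_{a_l})$ stay above $-1$ and add up to $0$, so they are bounded. Now
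$$x_j=\sum_{i_1<\cdots<i_j}p_{i_1}\cdots p_{i_j}+O(n^{j-1}),$$
and the same formula holds for $\eta(w)_j$ with $X_{a_i}$ in place of $p_i$. Pass from one sum to the other one factor at a time. When the other $j-1$ indices are fixed, the index of the modified factor runs through an interval, over which $\sum(p_l-X_{a_l})=O(1)$. Each step thus costs $O(n^{j-1})$.
\end{proof}

\begin{Theorem}\label{thm:growth}
For all $m\ge2$ and $k\ge1$, we have $c_{m,k}>0$ and
$$c_{m,k}\,n^E-O(n^{E-1/k})\le\#(\Sigma^n/\!\sim_k)\le c_{m,k}\,n^E+O(n^{E-1}).$$
\end{Theorem}

\begin{proof}
Write $c=c_{m,k}$, and take $C$ and $z_r$ from Proposition~\ref{prop:fill}.

$\bullet$ {\em Upper bound.} Along a subsequence, $D_{1/r}\eta(z_r)$ tends to some $y\in S_C$. Let $g\in G^0$ with $\|g\|<1$, and use \eqref{eq:tiling} to write $D_rg=\gamma^{(r)}f^{(r)}$ with $\gamma^{(r)}\in\Gamma\cap G^0$ and $f^{(r)}\in F$. Then $D_{1/r}\gamma^{(r)}\to g$, and $\|\gamma^{(r)}\|\le r$ for large $r$. Hence $\eta(z_r)\gamma^{(r)}\in S_{Cr}$. Applying $D_{1/r}$ and passing to the limit gives $yg\in S_C$. So $y$ is interior to $S_C$ in $G^C$, and $c>0$.

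Fix $s$ so large that $(D_{1/s}F)y\subseteq S_C$. With $z=D_sy$, we get $Fz\subseteq S_{Cs}$. The sets $\gamma Fz$, for $\gamma\in\eta(\Sigma^n)$, are disjoint subsets of $S_{n+Cs}$ of volume $1$. Therefore $N(n)\le c(n+Cs)^E$.

$\bullet$ {\em Lower bound.} At least $\vol(S_n)=cn^E$ of the sets $\gamma F$ in \eqref{eq:tiling} meet $S_n$. Consider such a $\gamma$ and a point $x\in\gamma F\cap S_n$. Since $F$ is bounded, $|\gamma_j-x_j|=O(n^{j-1})$. With $w$ given by Lemma~\ref{lem:approx}, the component of degree $j\ge1$ of
$$\gamma\,\eta(w)^{-1}=1+(\gamma-\eta(w))\,\eta(w)^{-1}$$
is $O(n^{j-1})$. So $\|\gamma\,\eta(w)^{-1}\|\le r$ for an integer $r=O(n^{1-1/k})$ independent of $\gamma$. By Proposition~\ref{prop:fill},
$$\eta(z_r)\gamma=\bigl(\eta(z_r)\gamma\,\eta(w)^{-1}\bigr)\eta(w)\in\eta(\Sigma^{n+Cr}).$$
Hence $N(n+Cr)\ge cn^E$. As $N$ is nondecreasing, $N(n)\ge c\,(n-O(n^{1-1/k}))^E$.
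\end{proof}

For $m=k=2$, the set $S_1$ is given by $0\le g[12]\le g[1](1-g[1])$. We find $c_{2,2}=1/6$, in agreement with the formula $N(n)=(n^3+5n+6)/6$ of \cite{RS}. For three letters, it is observed in \cite{LRR} that $N(n)$ is not a polynomial. Much more is true, for the same reason as in Stoll's work on Heisenberg groups \cite{Stoll}.

\begin{Corollary}
We have
$$\#(\{1,2,3\}^n/\!\sim_2)=\frac{11\sqrt5-17-24\ln(\sqrt5-1)}{20160}\,n^8+O(n^{15/2}),$$
and the generating series of this sequence is not algebraic.
\end{Corollary}

\begin{proof}
Consider the triples $(\Pr(U_1<U_2),\Pr(U_2<U_3),\Pr(U_3<U_1))$, where $U_1,U_2,U_3$ are independent real random variables that are almost surely distinct. They form a closed set $K$ of volume $p=\frac{11\sqrt5-17}{4}-6\ln(\sqrt5-1)$, by \cite[Lemma~2.3 and Theorem~1]{VH}; the description of $K$ is due to Trybu{\l}a.

Let $g$ be one of the products defining $S_1$, with $x_a=g[a]>0$ for all $a$. View its factors as consecutive intervals of lengths $t_i$, and let $U_a$ be uniform on the intervals carrying the letter $a$. Then $g[ab]=x_ax_b\Pr(U_a<U_b)$ for $a\ne b$. Conversely, start from any $U_1,U_2,U_3$ as above. Draw $M$ independent copies of each, sort them, and replace each copy of $U_a$ by $e^{x_aX_a/M}$. By the law of large numbers, the product tends to a point of $S_1$ satisfying the same equalities. So the slice of $S_1$ above $(x_1,x_2,x_3)$ is an affine image of $K$, of volume $(x_1x_2x_3)^2p$. Integration over the simplex gives $c_{3,2}=2^3p/8!=p/5040$.

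This number is transcendental by Lindemann's theorem. Now $(1-t)^9\sum_nN(n)t^n$ tends to $8!\,c_{3,2}$ as $t\to1^-$, whereas a finite limit at $1$ of a function algebraic over $\mathbb{Q}(t)$ is algebraic.
\end{proof}

\section{Beyond context-freeness}\label{sec:lang}

We refer to \cite{Aho} for indexed languages and to \cite{Seki} for multiple context-free languages. Both classes contain the context-free languages. The properties that we need are recalled where they are used.

\begin{Theorem}\label{thm:main}
Let $m,k\ge2$ with $(m,k)\ne(2,2)$.
\begin{enumerate}[(i)]
\item The languages $\LL(\sim_k,\Sigma)$ and $\sing(\sim_k,\Sigma)$ are not indexed.
\item No language of polynomial growth containing $\sing(\sim_k,\Sigma)$ is a finite Boolean combination of multiple context-free languages. This applies to $\sing(\sim_k,\Sigma)$ and to every cross-section.
\end{enumerate}
\end{Theorem}

\begin{proof}
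Both languages are factorial, so (i) follows from Proposition~\ref{prop:indexed}. Part (ii) follows from Proposition~\ref{prop:semilinear}, since cross-sections have polynomial growth by Theorem~\ref{thm:growth}.
\end{proof}

\subsection{Three families of singletons}

A singleton remains a singleton when $k$ or the alphabet is enlarged. We say that a statement holds {\em for $s_1\gg\cdots\gg s_r\gg1$} if it holds whenever each $s_i$ exceeds some bound depending only on $r$ and $s_{i+1},\ldots,s_r$.

The first family, and the idea of an induction on three inequalities, come from \cite{LRR}. We give a short proof of the version needed here.

\begin{Proposition}\label{prop:ternary}
For $s_1\gg\cdots\gg s_r\gg1$, the word $\rho=1^{s_1}2^{s_2}3^{s_3}1^{s_4}\cdots$ with $r$ runs is a $\sim_2$-singleton.
\end{Proposition}

\begin{proof}
We show by induction on $r$ that $v=\rho$ as soon as $v\sim_1\rho$ and $\binom ve\le\binom\rho e$ for $e\in\{21,32,13\}$. These three words are permuted by a cyclic renaming of the letters. The case $r\le2$ is clear.

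Let $r\ge3$ and $\rho=1^a2^bx$, with $a=s_1$ and $b=s_2$. Put $q=|x|_1$ and $B=|\rho|_2$. As $s_3$ is large, $\binom x{13}<|x|_3$. Let $p$ be the number of $1$'s before the first $3$ of $v$. From
$$p|x|_3\le\binom v{13}\le a|x|_3+\binom x{13},$$
we get $p\le a$. Since $\binom v{32}\le|x|^2$, at least $B-|x|^2$ letters $2$ precede the first $3$ of $v$. If $p<a$, at least $q+1$ letters $1$ follow it, so
$$(q+1)(B-|x|^2)\le\binom v{21}\le\binom\rho{21}\le qB.$$
This is false for large $b$. Hence $p=a$.

Delete these $a$ letters from $v$. The resulting word $v'$ satisfies the hypotheses with respect to $2^bx$, so $v'=2^bx$. Then $\binom{v'}{21}=\binom\rho{21}\ge\binom v{21}$, so no deleted letter was preceded by a $2$. Thus $v=\rho$.
\end{proof}

The second family is binary. For $u\sim_2u'$ in $\{1,2\}^*$, put
$$\Delta(u,u')=\left(\binom{u'}{121}-\binom u{121},\ \binom{u'}{212}-\binom u{212}\right).$$
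Then $u\sim_3u'$ if and only if $\Delta(u,u')=0$. This follows from
$$2\binom u{112}+\binom u{121}=(|u|_1-1)\binom u{12}$$
and from the identities obtained by reversal and by exchanging the letters. Also, $\Delta(xux',xu'x')=\Delta(u,u')$. So $\Delta$ adds up when disjoint factors are replaced by $\sim_2$-equivalent ones. We use the $\sim_2$-equivalent words
$$y=121212,\qquad y'=211122,\qquad y''=112221,$$
for which
\begin{equation}\label{eq:delta}
\Delta(y,y')=(-4,2),\qquad\Delta(y,y'')=(2,-4).
\end{equation}

\begin{Lemma}\label{lem:peel}
Let $x\in\{1,2\}^*$, $z\in\{\varepsilon,y\}$ and $R\ge0$. For $b$ large enough and all $a\ge0$, the following holds. If $v\sim_2w=1^az2^bx$ and $\left|\binom v{212}-\binom w{212}\right|\le R$, then $v$ begins with $1^az'$, where $z'=\varepsilon$ if $z=\varepsilon$, and $z'\in\{y,y',y''\}$ if $z=y$.
\end{Lemma}

\begin{proof}
Let $B=|w|_2$. For an occurrence of $1$, let $\lambda$ be the number of $2$'s on its left. Call the occurrence {\em early} if $\lambda\le B/2$ and {\em late} otherwise. Let $p$ be the number of late occurrences, $\alpha$ the sum of $\lambda$ over the early ones, and $\omega$ the sum of $B-\lambda$ over the late ones. For $v$, and likewise for $w$,
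$$\binom v{21}=pB+\alpha-\omega,\qquad
\binom v{212}=B(\alpha+\omega)-\sum\min(\lambda,B-\lambda)^2\ge\frac B2(\alpha+\omega).$$
For $w$ and large $b$, we have $\alpha=\binom z{21}$ and $\omega=\binom x{12}$. The inequality then bounds $\alpha+\omega$ for $v$, independently of $a$ and $b$. So the sum of squares is bounded too. For large $B$, the two equalities force $\alpha+\omega$, $p$ and $\alpha-\omega$ to be the same for $v$ and $w$. Thus $v$ has $a+|z|_1$ early occurrences, whose values of $\lambda$ add up to $\binom z{21}$. If $z=\varepsilon$, these values are all zero. If $z=y$, the nonzero values are $(1,2)$, $(1,1,1)$ or $(3)$, which gives $y$, $y'$ or $y''$.
\end{proof}

\begin{Proposition}\label{prop:binary}
For $s_1\gg\cdots\gg s_{2r}\gg1$, the word
$$w=1^{s_1}y\,2^{s_2}\;1^{s_3}y\,2^{s_4}\cdots1^{s_{2r-1}}y\,2^{s_{2r}}$$
is a $\sim_3$-singleton.
\end{Proposition}

\begin{proof}
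Let $v\sim_3w$. Suppose that a prefix of $v$ is obtained from a prefix of $w$ by replacing some of the displayed copies of $y$ by $y'$ or $y''$. By cancellation and \eqref{eq:delta}, the remaining suffixes are $\sim_2$-equivalent, and both coordinates of their $\Delta$ are at most $4r$ in absolute value. We apply Lemma~\ref{lem:peel} with $R=4r$. If the suffix of $w$ starts with $1^{s_{2i-1}}y$, we take $z=y$. If it starts with $2^{s_{2i}}$ and $i<r$, we take $z=\varepsilon$ and exchange the letters. In both cases, the prefix is extended by this block.

Starting from the empty prefix, we find that $v$ is obtained from $w$ by such replacements. The two vectors in \eqref{eq:delta} are linearly independent and $\Delta(w,v)=0$, so no replacement occurs.
\end{proof}

The third family uses the Thue--Morse morphism $\varphi:1\mapsto12,\ 2\mapsto21$. Its effect on binomial equivalence is studied in \cite{RSW}, and sums of squares are used to certify singletons in \cite{Angal}. Number the positions of a binary word from $0$. Its {\em moment of degree $e$} is $\sum_p p^e$, where $p$ runs through the positions of the letter $2$.

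\begin{Proposition}\label{prop:TM}
Let $k\ge4$, $j=\lfloor(k-1)/2\rfloor$ and $d=k-j-1\ge2$. For $x\in\{1,2\}^*$, the $\sim_k$-class of $\varphi^j(x)$ consists of the words $\varphi^j(x')$, where $x'$ has the same length as $x$ and the same moments of degrees $0,\ldots,d$.
\end{Proposition}

\begin{proof}
We use untruncated series, and new variables defined by $X_1=\sigma+\delta$ and $X_2=\sigma-\delta$. The substitution
$$\theta:\quad X_1\mapsto\log(e^{X_1}e^{X_2}),\quad X_2\mapsto\log(e^{X_2}e^{X_1})$$
satisfies $\theta(\eta(x))=\eta(\varphi(x))$. The lowest components of $\theta(\sigma)$ and $\theta(\delta)$ are $2\sigma$ and $[\delta,\sigma]$, and every monomial of $\theta(\delta)$ contains $\delta$. By induction, the lowest component of $\theta^i(\sigma)$ is $2^i\sigma$, and that of $\theta^i(\delta)$ is a nonzero multiple of $[\cdots[\delta,\sigma],\ldots,\sigma]$, of degree $i+1$. For the lexicographic order with $\delta>\sigma$, the greatest monomial of the latter is $\delta\sigma^i$.

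Give weight $1$ to $\sigma$ and weight $i+1$ to $\delta$. Since $\{\sigma,\delta\sigma^i\}$ is a prefix code, distinct monomials of a given weight have images under $\theta^i$ whose lowest components have distinct greatest monomials. These components are thus linearly independent. By \eqref{eq:magnus}, we obtain:
\begin{itemize}
\item[$(*)$] $\varphi^i(x)\sim_k\varphi^i(x')$ if and only if $\eta(x)$ and $\eta(x')$ agree on all monomials in $\sigma,\delta$ of weight at most $k$.
\end{itemize}
Let $n=|x|$. Let $H:[0,n]\to\R$ be continuous, with $H(0)=0$ and slope $1$ or $-1$ on $[p,p+1]$ according as the letter in position $p$ is $1$ or $2$. In $\eta(x)$, the coefficients of $\sigma^a$, $\sigma^a\delta\sigma^b$, $\delta\delta$ and $\delta\delta\sigma$ are respectively
$$\frac{n^a}{a!},\qquad\int_0^n\frac{t^a(n-t)^b}{a!\,b!}H'(t)\,dt,\qquad\frac{H(n)^2}2,\qquad\frac12\int_0^nH(t)^2\,dt.$$
On each unit interval, $\int H^2\ge1/3$, with equality exactly when $H$ goes between $0$ and $\pm1$. So, for even $n$, we have $\int_0^nH^2=n/3$ if and only if $x\in\{12,21\}^*$.

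Let $w\sim_k\varphi^j(x)$, and suppose that $w=\varphi^i(u)$ with $0\le i<j$. The weight of $\delta\delta\sigma$ is $2i+3\le k$. By $(*)$, the words $u$ and $\varphi^{j-i}(x)$ have the same length and the same value of $\int H^2$. Hence $u\in\{12,21\}^*$, and $w$ is an image under $\varphi^{i+1}$. By induction, $w=\varphi^j(x')$ for some $x'$.

Finally, apply $(*)$ with $i=j$. As $k\le2j+2$, a monomial of weight at most $k$ is $\sigma^a$, or $\sigma^a\delta\sigma^b$ with $a+b\le d$, or possibly $\delta\delta$. By the formulas above, their coefficients carry the same information as the length and the moments of degrees $0,\ldots,d$.
\end{proof}

\begin{Corollary}\label{cor:sparse}
With the same notation, let $p_1<\cdots<p_r$ be the positions of $2$ in $x$. If $p_i>4(p_1+\cdots+p_{i-1})^2$ for all $i$, then $\varphi^j(x)$ is a $\sim_k$-singleton.
\end{Corollary}

\begin{proof}
Consider a set of $r$ nonnegative integers with the same sum $S$ and the same sum of squares. Let $q$ be its maximum, and put $s=S-p_r$. Then $qS\ge p_r^2\ge S(S-2s)$, so $S-q\le2s$. In both sets, the squares of the non-maximal elements therefore add up to at most $4s^2$. Hence $|q^2-p_r^2|\le4s^2<p_r$, which forces $q=p_r$. We remove this element and repeat.
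\end{proof}

\subsection{Non-semilinearity}

Recall that a subset of $\N^r$ is {\em semilinear} if it is a finite union of {\em linear} sets $v_0+\N v_1+\cdots+\N v_t$. Semilinear sets form a Boolean algebra \cite{GS}. Multiple context-free languages have semilinear Parikh images, and they are closed under inverse morphisms and under intersection with regular languages \cite{Seki}.

\begin{Proposition}\label{prop:semilinear}
Let $m,k$ be as in Theorem~\ref{thm:main}. If $L\supseteq\sing(\sim_k,\Sigma)$ is a finite Boolean combination of multiple context-free languages, then, for every $r$, it contains $\Omega(n^r)$ words of length at most $n$.
\end{Proposition}

\begin{proof}
We may take $r$ even. By Proposition~\ref{prop:ternary} if $k=2$, and by Proposition~\ref{prop:binary} if $k\ge3$, there are letters $a_i$ and words $z_i$ such that
$$W(s)=a_1^{s_1}z_1\cdots a_r^{s_r}z_r$$
is a singleton for $s_1\gg\cdots\gg s_r\gg1$. The map $W$ is injective on positive tuples. For a language $K$, let $X(K)$ be the set of positive tuples $s$ with $W(s)\in K$.

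Take new letters $b_i,c_i$ and the morphism $f:b_i\mapsto a_i,\ c_i\mapsto z_i$. Then $X(K)$ is a projection of the Parikh image of $f^{-1}(K)\cap b_1^+c_1\cdots b_r^+c_r$. So it is semilinear when $K$ is multiple context-free. Since $X$ commutes with Boolean operations, $X(L)$ is semilinear.

A nonzero polynomial cannot vanish for $s_1\gg\cdots\gg s_r\gg1$, as one sees by choosing $s_r,\ldots,s_1$ in turn. Thus $X(L)$ is not covered by finitely many affine hyperplanes, and one of its linear sets has $r$ linearly independent periods. This linear set contains $\Omega(n^r)$ tuples $s$ with $|W(s)|\le n$.
\end{proof}

\subsection{Non-indexedness}

Indexed languages are closed under inverse morphisms \cite{Aho}. We use the following pumping lemma of Smith.

\begin{Theorem}[\cite{Smith}]\label{thm:smith}
For every indexed language $L$, there is $l$ with the following property. If at least $l$ positions of $w\in L$ are marked, there are factorizations $w=u_1\cdots u_n$ and $u_i=v_{i,1}\cdots v_{i,n_i}$, and indices $\mu(i,j)\in\{1,\ldots,n\}$, such that:
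\begin{enumerate}[(a)]
\item for the morphisms $\psi:i\mapsto\mu(i,1)\cdots\mu(i,n_i)$ and $\pi:i\mapsto u_i$, the word $\pi(\psi^t(1\cdots n))$ is in $L$ for all $t\ge0$;
\item if $v_{i,j}$ contains a marked position, so does $u_{\mu(i,j)}$;
\item for some $(i,j)$, we have $\mu(i,j)=i$, and $u_i$ has a marked position outside $v_{i,j}$.
\end{enumerate}
\end{Theorem}

In a right-infinite or left-infinite word, we count positions from the finite end. A set of positions {\em meets every scale} if, for some $C$, it meets $[T,CT]$ for all large $T$.

\begin{Corollary}\label{cor:scale}
Let $L$ be a factorial indexed language, and let $c$ be a letter such that $|w|_c$ is unbounded on $L$. There is a right-infinite or left-infinite word, with all its factors in $L$, in which the positions of $c$ meet every scale.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{thm:smith}, marking the occurrences of $c$. By (b) and induction, if $u_i$ contains $c$, then so does $\pi(\psi^t(i))$ for all $t$. By (c) and (b), there is $i$ with $\psi(i)=\alpha\,i\,\beta$, where $\pi(\alpha\beta)$ contains $c$. By symmetry, assume that $\pi(\beta)$ does. Each word $x_t=\pi(\psi^t(\beta))$ then contains $c$, and $x_0\cdots x_t$ is a factor of $\pi(\psi^{t+1}(i))$. So all factors of $x_0x_1x_2\cdots$ are in $L$. By the Cayley--Hamilton theorem, the lengths $|x_t|$ satisfy a linear recurrence. Hence $|x_0\cdots x_t|=O(|x_0\cdots x_{t-1}|)$, and the positions of $c$ meet every scale.
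\end{proof}

The next lemma says that, in contrast with Corollary~\ref{cor:sparse}, such positions can be modified without changing the moments.

\begin{Lemma}\label{lem:PTE}
Let $d\ge1$ and $q=d+3$. Let $P\subseteq\N$ lie in one residue class modulo $q$ and meet every scale. There are nonempty finite sets $P^-\subseteq P$ and $P^+\subseteq\N\setminus P$ such that $\min P^-<\min P^+$, $\max P^+<\max P^-$ and
$$\sum_{p\in P^-}p^e=\sum_{p\in P^+}p^e\qquad(0\le e\le d).$$
\end{Lemma}

\begin{proof}
After a translation, $0\in P\subseteq q\N$, and $P$ meets $[T,CT]$ for all large $T$. Put a token on each element of $P$. When finitely many tokens have been moved, the {\em error} is the vector $V\in\Z^d$, where $V_e$ is the resulting change in the sum of the $e$th powers. Let $\|V\|=\max_e|V_e|^{1/e}$. Let $\beta=1-\frac1{2d}$, so that $\beta^2>1-\frac1d$.

$\bullet$ {\em Reducing a large error.} There is $C'$ such that, for large $T$, the set $P\cap[T,C'T]$ contains $a_1,\ldots,a_d$ with $a_{i+1}\ge2a_i$. Suppose that their tokens have not been moved and that $\|V\|\le T^\beta$. The map $z\mapsto(\sum_iz_i^e)_{1\le e\le d}$ has a nonzero Vandermonde Jacobian on the compact set defined by $z_1\ge1$, $z_{i+1}\ge2z_i$ and $z_d\le C'$. Also, $V_e/T^e=o(1)$ as $T\to\infty$. By the inverse function theorem, applied uniformly on this set, there are reals $b_i=a_i+o(T)$ with $\sum_ib_i^e=\sum_ia_i^e-V_e$ for $1\le e\le d$.

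Move the token of $a_i$ to an integer congruent to $-1$ modulo $q$ and nearest to $b_i$. The new positions are distinct and lie in $[T/2,2C'T]$. The new error has coordinates $O(T^{e-1})$. So, for large $T$, it satisfies $\|V\|\le T^{\beta^2}$.

Fix $T_0$ so large that this works for all $T\ge T_0$. Set $T_{i+1}=T_i^{1/\beta}$. Increasing $T_0$, we may assume that the {\em zones} $[T_i/2,2C'T_i]$ are pairwise disjoint. Since $T_{i+1}/T_i\to\infty$, infinitely many elements of $P$ lie outside the zones.

$\bullet$ {\em Cancelling a small error.} Let $\nu(p)=(1,p,\ldots,p^d)$. Let $\mathcal V$ be the finite set of vectors $V$ with $\|V\|\le T_0$ such that $(0,V)$ is an integer combination of the $\nu(p)$, $p\in\Z$. The finite differences of order $d+1$ of $\nu$ vanish. This has two consequences. First, every $\nu(p)$ is an integer combination of $\nu(1),\ldots,\nu(d+1)$. Second, for any $M$, we have Prouhet's identity
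$$\sum_{J\subseteq\{0,\ldots,d\}}(-1)^{\#J}\,\nu\Bigl(p+M\sum_{i\in J}2^i\Bigr)=0.$$
For $V\in\mathcal V$, write $(0,-V)$ as a sum of terms $\pm\nu(p)$ with $1\le p\le d+1$. Replace each term using this identity, with a new and much larger multiple $M$ of $q$ each time. We obtain pairwise disjoint finite sets $Z_V^+,Z_V^-$, for $V\in\mathcal V$, of positive integers not congruent to $0$ or $-1$ modulo $q$, such that
$$\sum_{p\in Z_V^+}\nu(p)-\sum_{p\in Z_V^-}\nu(p)=(0,-V).$$
In particular, $\#Z_V^+=\#Z_V^-$. The set $Z=\bigcup_VZ_V^-$ is nonempty, since $(1,\ldots,1)\in\mathcal V$.

$\bullet$ {\em The moves.} First, move onto $Z$ exactly $\#Z$ tokens lying outside the zones, including the token at $0$. Next, take $n$ large, choose $p^*\in P\cap[4C'T_n,4CC'T_n]$, and move its token to $p^*-1$. The error has coordinates $O(T_n^{e-1})$, so $\|V\|\le T_n^\beta$. Apply the first step with $T=T_n,T_{n-1},\ldots,T_0$ in turn, which is possible because $T_i^{\beta^2}=T_{i-1}^\beta$. The error $V$ is now in $\mathcal V$. Moving the tokens of $Z_V^-$ to $Z_V^+$ cancels it.

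The moved tokens end at distinct positions, which are not divisible by $q$ and lie strictly between $0$ and $p^*$. We take for $P^-$ and $P^+$ their initial and final positions.
\end{proof}

\begin{Proposition}\label{prop:indexed}
Let $m,k$ be as in Theorem~\ref{thm:main}. No factorial language $L$ with $\sing(\sim_k,\Sigma)\subseteq L\subseteq\LL(\sim_k,\Sigma)$ is indexed.
\end{Proposition}

\begin{proof}
Assume that $L$ is indexed. In each case below, we choose a morphism $f$ and a letter $c$ whose number of occurrences is unbounded on $f^{-1}(L)$. Corollary~\ref{cor:scale} gives a one-sided infinite word $\mathbf x$ in which $c$ meets every scale, such that all factors of $f(\mathbf x)$ are in $L$. We then find a factor of $f(\mathbf x)$ that is equivalent to a smaller word. This contradicts $L\subseteq\LL(\sim_k,\Sigma)$.

\smallskip
$\bullet$ {\em The case $k=2$, $m\ge3$.} Let $f$ fix $1,2,3$ and map $c$ to $31$. Unboundedness follows from Proposition~\ref{prop:ternary}. We can cut $f(\mathbf x)$ in the middle of factors $31$, at distances $T_0,T_1,\ldots$ from its end, with $2T_i\le T_{i+1}=O(T_i)$. Let $w$ be the factor between the cuts $T_0$ and $T_r$. Its length is $n=2^{O(r)}$. The piece between $T_i$ and $T_{i+1}$ consists of whole runs and has length at least $2^i$. So the product of the numbers $s+1$, where $s$ ranges over the lengths of the runs of $w$, is at least $2^{r(r-1)/2}$. For large $r$, this exceeds $(n+1)^{15}$.

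Hence, for some letter $a$, the lengths $s_i$ of the runs of $a$ satisfy $\prod_i(s_i+1)>(n+1)^5$. Let $b_i$ and $b_i'$ count the occurrences of the two other letters before the $i$th run of $a$. For integers $0\le t_i\le s_i$, the triple $(\sum t_i,\sum t_ib_i,\sum t_ib'_i)$ takes at most $(n+1)^5$ values. Subtracting two tuples with the same triple gives $\tau\neq0$ with $|\tau_i|\le s_i$ and
$$\sum\tau_i=\sum\tau_ib_i=\sum\tau_ib_i'=0.$$
Replacing the lengths $s_i$ by $s_i+\tau_i$, or by $s_i-\tau_i$, gives two words $\sim_2$-equivalent to $w$. The first modified run is not the last run of $a$, so it is followed by another letter. It is lengthened in one word and shortened in the other. One of the two words is thus smaller than $w$.

\smallskip
$\bullet$ {\em The case $k=3$.} Let $f(1)=111$, $f(2)=2$ and $f(c)=1^5y=1^621212$. Unboundedness follows from Proposition~\ref{prop:binary}. An occurrence of $c$ in $\mathbf x$ with another one on its left yields a factor $u=21^{3t}2$ of $f(\mathbf x)$ with $t\ge2$. The word $u'=121^{3t-2}21$ satisfies $u'\sim_2u$ and $\Delta(u,u')=(6t-2,-2)$.

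Choose a factor $w$ of $f(\mathbf x)$ containing $u$ and $3t-2$ copies of $y$, all disjoint. Replace $u$ by $u'$, the leftmost $t-1$ copies by $y''$, and the other $2t-1$ copies by $y'$. By \eqref{eq:delta}, the total value of $\Delta$ is
$$(6t-2,-2)+(t-1)(2,-4)+(2t-1)(-4,2)=(0,0).$$
So the new word is $\sim_3$-equivalent to $w$. It is smaller, because $u'<u$ and $y''<y$.

\smallskip
$\bullet$ {\em The case $k\ge4$.} Take $j$ and $d$ as in Proposition~\ref{prop:TM}, and $q=d+3$. Let $f=\varphi^j\circ g$, where $g(1)=1^q$ and $g(c)=21^{q-1}$. Unboundedness follows from Corollary~\ref{cor:sparse}. The set $P$ of positions of $2$ in $g(\mathbf x)$ satisfies the hypotheses of Lemma~\ref{lem:PTE}. Let $x$ be the factor of $g(\mathbf x)$ between the positions $\min P^-$ and $\max P^-$, both included. Let $x'$ be obtained by writing $1$ on $P^-$ and $2$ on $P^+$.

Equality of the power sums of degrees $0,\ldots,d$ is preserved by translations and reflections. So $x$ and $x'$ have the same moments up to degree $d$, and $\varphi^j(x')\sim_k\varphi^j(x)$ by Proposition~\ref{prop:TM}. Whether $\mathbf x$ is right-infinite or left-infinite, $x$ begins with $2$ and $x'$ begins with $1$. Hence $\varphi^j(x')<\varphi^j(x)$.
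\end{proof}

\section{Conclusions}

Membership in $\LL(\sim_k,\Sigma)$ or $\sing(\sim_k,\Sigma)$ can be tested in linear space, by running through the words of the same length. So, for every $m$ and $k$, these languages are either both regular, or both context-sensitive and not indexed. Our proof of non-indexedness uses factoriality and the lexicographic order. We do not know whether some other cross-section can be indexed in the cases covered by Theorem~\ref{thm:main}.

The upper bound of Theorem~\ref{thm:growth} has a smaller error term than the lower bound. Is $N(n)=c_{m,k}n^E+O(n^{E-1})$ in general? It would also be interesting to know whether $c_{m,k}$ is irrational for other pairs than $(3,2)$.

Finally, Lejeune, Rigo and Rosenfeld ask about the automaticity of $\LL(\sim_k,\Sigma)$. The language is factorial, so the tree of its words of length at most $n$ gives an automaton with $O(n^{E+1})$ states that is correct on these lengths. The exact order remains open.

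\end{document}
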